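\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbZinf}{\mathbb{Z}_{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\runsto}[1]{\xrightarrow{#1}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\mwt}{\mathsf{mwt}}
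\newcommand{\live}{\mathsf{live}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\vc}{\boldsymbol{c}}

\title{Unambiguisability of Min-Plus Automata via Look-Ahead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of deciding whether a min-plus (tropical) weighted
automaton has an unambiguous equivalent. Almagor, Arbel and Sheinvald proved it
decidable by reducing it to determinisability. We give a short proof of their
reduction theorem, for arbitrary automata and directly from the definitions.
We label each letter of a word with the set of states that accept the rest of
the word, and show that an automaton is unambiguisable exactly when its labelled
version is determinisable. One direction erases the labels. The other consists of
one estimate and the weighted subset construction. No characterisation by gaps is
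needed.
\end{abstract}

\noindent\textbf{Keywords:} Weighted Automata, Min-Plus, Unambiguity,
Determinisation, Look-Ahead

\section{Introduction}
\label{sec:intro}

A min-plus Weighted Finite Automaton (WFA) has integer weights on its
transitions, and maps a word to the least weight of an accepting run on it.
Nondeterminism adds expressive power to this model, at a considerable price: even
equivalence of WFAs is undecidable~\cite{Krob}. Between the deterministic WFAs
and the general ones lie the \emph{unambiguous} WFAs, in which no word has two
accepting runs. The three classes define different sets of
functions~\cite{KLMP}. This raises two decision problems,
\emph{determinisability} and \emph{unambiguisability}, which ask whether a given
WFA has a deterministic, respectively unambiguous, equivalent.

Both problems were first solved for restricted inputs. Mohri~\cite{Mohri} decided
determinisability of unambiguous WFAs, and the two problems were then settled for
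finitely ambiguous~\cite{KLMP} and polynomially ambiguous~\cite{KL} WFAs. The
general case is due to Almagor, Arbel and Sheinvald. They proved that
determinisability is decidable~\cite{AASdet}, and then, as the main theorem
of~\cite{AASunamb}, that unambiguisability reduces to it.

The proof in~\cite{AASunamb} has three parts. First, unambiguisability is
characterised by a bound on certain gaps between runs. This takes a cycle-pumping
argument in a difference automaton, and an automaton that guesses a canonical
minimal run and verifies it using windows of weights and priorities on states.
Second, a similar characterisation of determinisability is quoted. Third, the
input is enriched with three-valued markings of states and transitions, subject
to four consistency conditions, and gap witnesses of each kind are translated
into the other.

In this work we prove the same theorem without either characterisation. Given a
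WFA $\cA$, we attach to each letter the set of states from which $\cA$ accepts
the remaining suffix, and let $\cB$ simulate $\cA$ on correctly labelled words.
A word has exactly one correct labelling, so erasing the labels from a
deterministic WFA for $\cB$ leaves an unambiguous WFA for $\cA$. For the
converse, we determinise \emph{the unambiguous automaton that is assumed to
exist}, instead of working with the runs of $\cB$. Once that automaton reads the
labels, all of its useful runs on a common prefix have nearly the same weight.
The subset construction therefore terminates as it stands, and no run has to be
selected or cut off.

The tools are classical, and our contribution is the observation that they
suffice. Reducing to determinisability by writing information about the future
into the letters is the plan of~\cite{AASunamb}, and our labels are a pared-down
form of the ``commitments'' used there. For word transducers, the decomposition
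into a right-to-left labelling followed by a deterministic pass is due to Elgot
and Mezei~\cite{EM}. Reutenauer and Sch\"utzenberger~\cite{RS} showed that the
labelling only has to separate suffixes whose effects on the output are
unboundedly far apart (see also~\cite{FGL}). Our main estimate applies their
principle to a min-plus automaton of arbitrary ambiguity. The weighted subset
construction, and the use of bounded variation to make it terminate on an
unambiguous automaton, go back to Choffrut~\cite{Choffrut} and
Mohri~\cite{Mohri} (see also~\cite{KLMP}).

\paragraph*{Paper Organisation and Contributions}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:subset} recalls the
subset construction, with a proof. Section~\ref{sec:reduction} contains our
contribution, the reduction and its correctness. It relies on no outside result.
As in~\cite{AASunamb}, the theorem of~\cite{AASdet} enters only afterwards, to
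pass from the reduction to decidability. Section~\ref{sec:discussion} is a brief
discussion. The undecidability of register minimisation, which is a separate
result of~\cite{AASunamb}, is not treated here.

\section{Preliminaries}
\label{sec:prelim}

We write $\bbZinf=\bbZ\cup\{\infty\}$, with $a+\infty=\infty$ and
$\min\emptyset=\infty$. The empty word is $\epsilon$. Our notation mostly
follows~\cite{AASunamb}.

\paragraph*{Weighted Automata}
A \emph{WFA} $\cA=\tup{Q,\Sigma,q_0,\Delta,F}$ consists of a finite set of states
$Q$, a finite alphabet $\Sigma$, an initial state $q_0\in Q$, a finite set of
transitions $\Delta\subseteq Q\times\Sigma\times\bbZ\times Q$, and a set of
accepting states $F\subseteq Q$. The transition $(p,\sigma,c,q)$ leads from $p$
to $q$, reads $\sigma$ and has weight $c$. We let $\norm{\cA}$ be the least
natural number that bounds all the weights in absolute value.

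\paragraph*{Runs}
A \emph{run} $\rho$ on a word $w$ is a path of transitions that reads $w$, and
$\wt(\rho)$ is the sum of its weights. Each state has an empty run, of weight
$0$. A run is \emph{initial} if it starts in $q_0$, and \emph{accepting} if it is
initial and ends in $F$. For $p\in Q$ and $P\subseteq Q$, we write
$\mwt_\cA(p\runsto{w}P)$ for the least weight of a run on $w$ from $p$ to a state
of $P$, and we omit the braces when $P$ is a singleton. The value of $w$ is
\[
\cA(w)=\mwt_\cA(q_0\runsto{w}F)\in\bbZinf ,
\]
and $\cA$ \emph{accepts} $w$ if this value is finite. Two WFAs are
\emph{equivalent} if they give every word the same value.

\paragraph*{Determinisability}
A WFA is \emph{deterministic} if each state has at most one outgoing transition
on each letter, and \emph{determinisable} if it has a deterministic equivalent.

\begin{problem}[Determinisability]
\label{prob:det}
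Is a given WFA determinisable?
\end{problem}

\paragraph*{Unambiguisability}
A WFA is \emph{unambiguous} if it never has two accepting runs on the same word,
and \emph{unambiguisable} if it has an unambiguous equivalent.

\begin{problem}[Unambiguisability]
\label{prob:unamb}
Is a given WFA unambiguisable?
\end{problem}

\begin{remark}[On variants of the model]
In~\cite{AASunamb}, absent transitions are given weight $\infty$, and two
transitions may not differ in their weight alone. Keeping only the lightest among
such parallel transitions preserves the function, determinism and unambiguity, so
Problems~\ref{prob:det} and~\ref{prob:unamb} are the ones studied there. Initial
and final weights are handled in Appendix~\ref{apx:weights}.
\end{remark}

\section{A Sufficient Condition for Determinisability}
\label{sec:subset}

The weighted subset construction~\cite{Mohri} stores the least weight of reaching
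each state, relative to an amount that has already been paid. It is finite
whenever runs on the same word stay close together.

\begin{lemma}
\label{lem:subset}
Let $\cV$ be a WFA and let $K\in\bbN$. If the weights of any two initial runs of
$\cV$ on the same word differ by at most $K$, then $\cV$ is determinisable.
\end{lemma}

\begin{proof}
Write $\cV=\tup{R,\Gamma,r_0,\Lambda,G}$. For a word $x$, a vector
$\vc\in\bbZinf^R$ and a letter $\gamma$, define the vectors $\vc_x$ and
$\vc\cdot\gamma$ by
\[
\vc_x(r)=\mwt_\cV(r_0\runsto{x}r),\qquad
(\vc\cdot\gamma)(r)=\min_{s\in R}\bigl(\vc(s)+\mwt_\cV(s\runsto{\gamma}r)\bigr).
\]
Thus $\vc_{x\gamma}=\vc_x\cdot\gamma$. If $\vc$ has a finite entry, let
$\nu(\vc)$ be its minimum over $G$ when that is finite, and its minimum over $R$
otherwise. Put $[\vc]=\vc-\nu(\vc)$, subtracting entrywise. Adding an integer to
all entries of $\vc$ adds it to $\nu(\vc)$ and leaves $[\vc]$ unchanged.

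We define a deterministic WFA $\cD$. Its states are the vectors $[\vc_x]$, for
the words $x$ on which $\cV$ has an initial run. By the assumption their entries
lie in $\{-K,\ldots,K,\infty\}$, so there are finitely many. The initial state is
$[\vc_\epsilon]$, and a state is accepting if it is finite somewhere on $G$. From
a state $\vc$, the letter $\gamma$ leads to $[\vc\cdot\gamma]$ with weight
$\nu(\vc\cdot\gamma)$, provided that $\vc\cdot\gamma$ has a finite entry.

We have $[\vc_x]\cdot\gamma=\vc_{x\gamma}-\nu(\vc_x)$. Hence the transition from
$[\vc_x]$ on $\gamma$ exists exactly when $\cV$ has an initial run on $x\gamma$,
and it then leads to $[\vc_{x\gamma}]$ with weight
$\nu(\vc_{x\gamma})-\nu(\vc_x)$. These weights telescope, and
$\nu(\vc_\epsilon)=0$. So $\cD$ has an initial run on $x$ exactly when $\cV$
does, and this run ends in $[\vc_x]$ with weight $\nu(\vc_x)$. It is accepting if
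and only if $\cV$ accepts $x$, in which case $\nu(\vc_x)=\cV(x)$.
\end{proof}

\section{Reducing Unambiguisability to Determinisability}
\label{sec:reduction}

We prove the main theorem of~\cite{AASunamb} in the following explicit form.

\begin{theorem}
\label{thm:main}
From a WFA $\cA$ with $n$ states over an alphabet $\Sigma$, one can compute a WFA
$\cB$ with $n(2^n+1)$ states and $2^n|\Sigma|$ letters such that $\cA$ is
unambiguisable if and only if $\cB$ is determinisable.
\end{theorem}

The intuition is as follows. A short suffix can have a large effect on the value
of a word only by killing cheap runs on the prefix. If the input announces in
advance which states will survive, then the prefix determines the value of every
short accepted completion, up to a bounded error. In an unambiguous automaton,
such a value in turn reveals the weight of the run that is being completed.

\subsection{The Reduction Construction}
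\label{sec:construction}

Fix $\cA=\tup{Q,\Sigma,q_0,\Delta,F}$. For $v\in\Sigma^*$, let
\[
\live(v)=\{q\in Q\mid \mwt_\cA(q\runsto{v}F)<\infty\}.
\]
Writing $\pre_\sigma(T)$ for the set of states that have a transition on $\sigma$
into $T\subseteq Q$, we have
\begin{equation}
\label{eq:live}
\live(\epsilon)=F,\qquad \live(\sigma v)=\pre_\sigma(\live(v)).
\end{equation}
Let $\Gamma=\Sigma\times 2^Q$, and write $z|_\Sigma$ for the projection of
$z\in\Gamma^*$ to $\Sigma^*$. The \emph{annotation} of
$w=\sigma_1\cdots\sigma_\ell\in\Sigma^*$ is the word
\[
\widehat{w}=(\sigma_1,S_1)\cdots(\sigma_\ell,S_\ell)\in\Gamma^*,
\qquad\text{where } S_i=\live(\sigma_{i+1}\cdots\sigma_\ell).
\]
Annotations are recognised by a partial deterministic finite automaton $\cN$ that
remembers the last set it has read. Its states are the subsets of $Q$ and a fresh
initial state $\iota$. The letter $(\sigma,T)$ leads to the state $T$, and can be
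read only from $\iota$ and from $\pre_\sigma(T)$. The two accepting states are
$\iota$ and $F$. Thus $\cN$ accepts $\epsilon$, and accepts a nonempty word
$(\sigma_1,S_1)\cdots(\sigma_\ell,S_\ell)$ exactly when $S_\ell=F$ and
$S_i=\pre_{\sigma_{i+1}}(S_{i+1})$ for $1\le i<\ell$. By~\eqref{eq:live}, these
words are precisely the annotations.

For any WFA $\cC$ over $\Sigma$, let $\cC\times\cN$ be the product WFA over
$\Gamma$. It has a transition $((p,S),(\sigma,T),c,(q,T))$ whenever
$(p,\sigma,c,q)$ is a transition of $\cC$ and $\cN$ can read $(\sigma,T)$ from
its state $S$. A pair of states is initial, or accepting, if both its components
are. Note that $\cN$ is always the automaton built from $\cA$, whatever $\cC$ is.
The output of the reduction is
\[
\cB=\cA\times\cN ,
\]
which has the size stated in Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:product}
The WFA $\cC\times\cN$ accepts only annotations, and
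$(\cC\times\cN)(\widehat w)=\cC(w)$ for all $w\in\Sigma^*$. If $\cC$ is
unambiguous, then so is $\cC\times\cN$.
\end{proposition}

\begin{proof}
An accepting run of $\cC\times\cN$ on $z$ is a pair consisting of an accepting
run of $\cC$ on $z|_\Sigma$, which gives its weight, and an accepting run of
$\cN$ on $z$. There is exactly one run of the latter kind if $z$ is an
annotation, and none otherwise.
\end{proof}

\begin{example}
Over $\Sigma=\{a\}$, let $\cA$ have transitions $q_0\to p_1\to p_2\to p_1$ of
weight $1$ and $q_0\to r_1\to r_2\to r_1$ of weight $0$, with
$F=\{q_0,p_2,r_1\}$. Then $\cA(a^\ell)$ is $\ell$ for even $\ell$ and $0$ for odd
$\ell$. This WFA is unambiguous. It is not determinisable, as consecutive values
are unboundedly far apart. The set $\live(a^j)$ is $F$ for even $j$ and
$\{q_0,p_1,r_2\}$ for odd $j$. So the first letter of an annotation reveals the
parity of its length, and a deterministic WFA for $\cB$ knows from the start
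whether to pay $1$ or $0$ per letter.
\end{example}

\subsection{\texorpdfstring{$\cB$ is Determinisable $\implies$ $\cA$ is Unambiguisable}{B is Determinisable implies A is Unambiguisable}}
\label{sec:erase}

Let $\cD$ be a deterministic WFA equivalent to $\cB$. Obtain a WFA $\cU$ over
$\Sigma$ by replacing each transition $(r,(\sigma,S),c,r')$ of $\cD$ with
$(r,\sigma,c,r')$. The accepting runs of $\cU$ on $w$ are the images of the
accepting runs of $\cD$ on the words $z$ with $z|_\Sigma=w$, and have the same
weights. By Proposition~\ref{prop:product}, the only such $z$ that $\cD$ can
accept is $\widehat w$. As $\cD$ has at most one accepting run on $\widehat w$,
the WFA $\cU$ is unambiguous, and
$\cU(w)=\cD(\widehat w)=\cB(\widehat w)=\cA(w)$.

\subsection{\texorpdfstring{$\cA$ is Unambiguisable $\implies$ $\cB$ is Determinisable}{A is Unambiguisable implies B is Determinisable}}
\label{sec:estimate}

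Let $\cU$ be an unambiguous WFA equivalent to $\cA$. Obtain $\cV$ from
$\cU\times\cN$ by deleting the transitions that lie on no accepting run. By
Proposition~\ref{prop:product}, $\cV$ is unambiguous and equivalent to $\cB$. Let
$k$ be its number of states. In view of Lemma~\ref{lem:subset}, it is enough to
prove the following.

\begin{lemma}
\label{lem:close}
The weights of any two initial runs of $\cV$ on the same word differ by at most
$2k(\norm{\cA}+\norm{\cV})$.
\end{lemma}

\begin{proof}
There is only one initial run on $\epsilon$, so consider a nonempty word
$x\in\Gamma^*$. Let $S\subseteq Q$ be the set in its last letter, let
$u=x|_\Sigma$, and put
\[
m=\mwt_\cA(q_0\runsto{u}S).
\]
Since $m$ depends only on $x$, it suffices to show that every initial run $\rho$
of $\cV$ on $x$ satisfies $|\wt(\rho)-m|\le k(\norm{\cA}+\norm{\cV})$.

The last transition of $\rho$ lies on an accepting run, so we can extend $\rho$
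to an accepting run $\rho\pi$. Take a shortest such $\pi$. It reads a word $y$
with $|y|<k$. Let $v=y|_\Sigma$. As $\cV$ accepts $xy$, this word is the
annotation of $uv$, and therefore $S=\live(v)$. We now compute $\cA(uv)$ in two
ways.

In $\cV$, the only accepting run on $xy$ is $\rho\pi$. Thus
$\cA(uv)=\cV(xy)=\wt(\rho)+\wt(\pi)$, which gives
\begin{equation}
\label{eq:inV}
|\cA(uv)-\wt(\rho)|\le k\norm{\cV}.
\end{equation}
In $\cA$, we split the accepting runs on $uv$ after $u$. Since $S=\live(v)$,
\[
\cA(uv)=\min_{q\in S}\bigl(\mwt_\cA(q_0\runsto{u}q)+\mwt_\cA(q\runsto{v}F)\bigr),
\]
and the second summand is finite for \emph{every} $q\in S$. Being the weight of a
run of length less than $k$, it has absolute value at most $k\norm{\cA}$. The
minimum of the first summand over $S$ is $m$. Hence $m$ is finite and
\begin{equation}
\label{eq:inA}
|\cA(uv)-m|\le k\norm{\cA}.
\end{equation}
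The required bound follows from~\eqref{eq:inV} and~\eqref{eq:inA}.
\end{proof}

Theorem~\ref{thm:main} is now proved. The main result of~\cite{AASdet} states
that Problem~\ref{prob:det} is decidable. Applying it to $\cB$ recovers the
decidability result of~\cite{AASunamb}.

\begin{corollary}
It is decidable whether a given WFA is unambiguisable.
\end{corollary}

\section{Discussion and Future Research}
\label{sec:discussion}

The proof shows that a WFA is unambiguisable exactly when it can be determinised
with the help of a look-ahead, and that one look-ahead always suffices: the
backward subset construction of the given automaton, which ignores the weights.
The two automata in Lemma~\ref{lem:close} have separate roles. The unambiguous
one ties the weight of a run to a value of the function, in~\eqref{eq:inV}. The
given one ties that value to the annotated prefix, in~\eqref{eq:inA}. This is why
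the runs of $\cA$, however ambiguous, never need to be compared with one another.

The reduction of~\cite{AASunamb} produces $n3^n$ states and $3^{n^2}|\Sigma|$
letters. Ours is smaller, but still exponential. Either one transfers the
primitive recursive upper bound for determinisability~\cite{AAScomp} to
unambiguisability. We leave open the question, raised in~\cite{AASunamb}, of
whether a polynomial-time reduction exists. In our construction the whole blowup
comes from the annotations and the unweighted automaton $\cN$ that checks them.

\appendix

\section{Initial and Final Weights}
\label{apx:weights}

This appendix is not used in the proof of Theorem~\ref{thm:main}. It recalls the
end-marker argument of~\cite{AASunamb}, which extends the result to an automaton
$\cC$ with initial and final weights $\init,\fin\in\bbZinf^Q$. A run of $\cC$
from $p$ to $q$ is accepting if $\init(p)+\fin(q)$ is finite, and this amount is
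added to its weight.

Form a WFA $\cC'$ by adding fresh letters $\triangleright$ and $\triangleleft$, a
fresh initial state $s$, a fresh state $t$ that is the only accepting one, and
those transitions $(s,\triangleright,\init(q),q)$ and
$(q,\triangleleft,\fin(q),t)$ whose weights are finite. The accepting runs of
$\cC'$ on ${\triangleright}w{\triangleleft}$, for $w\in\Sigma^*$, are in
weight-preserving bijection with those of $\cC$ on $w$, and $\cC'$ accepts no
other words. Hence, if $\cU$ is an unambiguous equivalent of $\cC$, then $\cU'$
is an unambiguous equivalent of $\cC'$.

Conversely, let $\cV$ be an unambiguous WFA equivalent to $\cC'$, with initial
state $r_0$ and accepting states $G$. Keep its transitions on $\Sigma$, and give
each state $r$ the initial weight $\mwt_\cV(r_0\runsto{\triangleright}r)$ and the
final weight $\mwt_\cV(r\runsto{\triangleleft}G)$. The resulting automaton maps
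$w$ to $\cV({\triangleright}w{\triangleleft})=\cC(w)$. It is unambiguous, because
distinct accepting runs on $w$ would extend to distinct accepting runs of $\cV$
on ${\triangleright}w{\triangleleft}$. So $\cC$ is unambiguisable if and only if
$\cC'$ is.

\end{document}
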